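\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\newcommand{\gp}[1]{\langle #1\rangle}

\title[Isomorphism, commensurability and quasi-isometry]{Isomorphism, commensurability and quasi-isometry for classes of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the isomorphism, commensurability, virtual isomorphism, quasi-isometry and bi-Lipschitz problems are algorithmically independent: within a suitable class of finitely presented groups they have any five prescribed recursively enumerable degrees. This proves a strong form of a conjecture of Arzhantseva, Lafont and Minasyan. For the first four problems we determine all possible quadruples of degrees, and realize them in classes with uniformly solvable word problem. We also show that quasi-isometry of finitely presented groups is $\Sigma^0_2$-complete, hence strictly harder than isomorphism.
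\end{abstract}

\maketitle

\section{Introduction}

This paper compares the decision problems attached to five equivalence relations on finitely presented groups: isomorphism, commensurability, virtual isomorphism, quasi-isometry and bi-Lipschitz equivalence.

By the Adian--Rabin theorem all five are unsolvable in general, and it is classical that the isomorphism problem within a class of presentations can have any recursively enumerable (r.e.) degree, see \cite{Miller}. The first comparative results are due to Arzhantseva, Lafont and Minasyan \cite{ALM}. They found an r.e.\ class, with uniformly solvable word problem, where isomorphism is decidable and commensurability is not. They also found an r.e.\ class where isomorphism is undecidable and the other four relations are decidable; this one relies on groups with unsolvable word problem. In \cite[\S6]{ALM} they conjectured that every pattern of solvability and unsolvability occurs, allowing that the bi-Lipschitz problem might be an exception. We prove the conjecture with no exception, and with control of the degrees.

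\begin{theorem}\label{thm:five}
Let $\mathbf d_1,\dots,\mathbf d_5$ be r.e.\ Turing degrees. There is an r.e.\ class of finite presentations of groups within which the isomorphism, commensurability, virtual isomorphism, quasi-isometry and bi-Lipschitz problems have degrees $\mathbf d_1,\dots,\mathbf d_5$ respectively. In particular, each of the $32$ sets of these problems is the set of solvable ones for some r.e.\ class.
\end{theorem}

\begin{theorem}\label{thm:four}
Let $\mathbf d_1,\mathbf d_2,\mathbf d_3$ be r.e.\ degrees and let $\mathbf d_4$ be the degree of a $\Sigma^0_2$ set. There is an r.e.\ class of finite presentations of non-amenable groups, with uniformly solvable word problem, within which the isomorphism, commensurability, virtual isomorphism and quasi-isometry problems have degrees $\mathbf d_1,\dots,\mathbf d_4$ respectively.
\end{theorem}

Theorem \ref{thm:four} contains both main theorems of \cite{ALM}. It is optimal: we shall see that no other quadruple of degrees occurs in any r.e.\ class, whatever its word problem. We also obtain the exact complexity of the two geometric problems.

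\begin{theorem}\label{thm:complete}
The quasi-isometry and bi-Lipschitz problems for the class of all finite presentations are $\Sigma^0_2$-complete. They remain so within some r.e.\ class which has uniformly solvable word problem and solvable isomorphism, commensurability and virtual isomorphism problems.
\end{theorem}

Thus quasi-isometry cannot be decided even with an oracle for the isomorphism problem of all finitely presented groups. This may be compared with the evidence given by Thomas \cite{Thomas} that quasi-isometry of finitely generated groups is more complex than isomorphism in the Borel sense. An earlier completeness result at the second level of the arithmetical hierarchy, for torsion-freeness, is due to Lempp \cite{Lempp}.

We now fix the terminology. Groups $G_1,G_2$ are \emph{commensurable} if they have isomorphic subgroups of finite index. They are \emph{virtually isomorphic} if $H_1/N_1\cong H_2/N_2$ for some finite index subgroups $H_i\leqslant G_i$ and finite normal subgroups $N_i\lhd H_i$. Finitely generated groups carry word metrics, and a \emph{bi-Lipschitz equivalence} between them is the same as a bijective quasi-isometry. We write $\sim_1,\dots,\sim_5$ for the five relations, in the order of Theorem \ref{thm:five}. Each of $\sim_1,\sim_2,\sim_3$ implies the next one, and $\sim_5$ implies $\sim_4$. Whyte's theorem \cite{Whyte} says that a quasi-isometry between non-amenable groups is at bounded distance from a bijection, so $\sim_4$ and $\sim_5$ agree on such groups.

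If $\mathcal P_0,\mathcal P_1,\dots$ is a computable enumeration of a class of presentations, the \emph{degree} of the problem $\sim_i$ within this class is the Turing degree of $\{(m,n)\mid \mathcal P_m\sim_i\mathcal P_n\}$. It does not depend on the enumeration, and it is $\mathbf 0$ exactly when the problem is solvable. The word problem is \emph{uniformly solvable} if a single algorithm solves it for all presentations in the class. A set $X\subseteq\N=\{0,1,\dots\}$ is $\Sigma^0_2$ if $X=\{n\mid\exists k\,\forall t\ R(n,k,t)\}$ with $R$ decidable. A sequence of groups is \emph{computable} if it is given by a computable sequence of finite presentations.

For each relation we construct pairs of groups $(U_n,V_n)$ on which this relation encodes a given set, while the other relations do not depend on $n$. Section \ref{sec:central} does this for the three algebraic relations. From \cite{ALM} we borrow the idea of encoding a problem about elements of one group with the help of infinite simple groups; the mapping tori used there are replaced by central extensions. Section \ref{sec:solid} gives an invariant which keeps different pairs apart. The main construction occupies Sections \ref{sec:amalgam} and \ref{sec:centralizer}. We attach either one or two copies of a polycyclic group to a group $P$ along an element $c$, and show that the centralizer of $c$ governs whether the two results are quasi-isometric. Section \ref{sec:lamp} separates $\sim_4$ from $\sim_5$, using a theorem of Dymarz, Peng and Taback \cite{DPT}. The theorems are proved in Sections \ref{sec:proofs} and \ref{sec:upper}, and we end with two questions.

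Normal forms in amalgams and HNN extensions, and the solutions of the word problem that they provide, are used freely; see \cite[Ch.~IV]{LS}.

\section{Central extensions and the conjugacy problem}\label{sec:central}

We start from a group constructed by Miller \cite{Miller}, and include the short proof of the properties we need.

\begin{lemma}\label{lem:miller}
Let $X\subseteq\N$ be r.e. There are a semidirect product $M$ of two non-abelian free groups of finite rank, an element $a\in M$, a computable sequence $b_n\in M$, and a homomorphism $M\to\Z$ sending $a$ and all $b_n$ to $1$, such that:
\begin{itemize}
\item[(i)] if $n\in X$, then $b_n$ is conjugate to $a$;
\item[(ii)] if $n\notin X$, then no non-trivial power of $a$ is conjugate to a power of $b_n$;
\item[(iii)] $\gp a$ intersects one of its conjugates trivially.
\end{itemize}
\end{lemma}

\begin{proof}
Higman's embedding theorem gives a group $G=\gp{x_1,\dots,x_m\mid r_1,\dots,r_l}$ and a computable sequence of words $u_n$ with $u_n=1$ in $G$ if and only if $n\in X$ (see \cite[IV.7]{LS}). Let $F$ be free on $a,x_1,\dots,x_m$. Let the free group $\Phi$ on letters $\delta_i,\rho_k$ act on $F$, fixing $x_1,\dots,x_m$, by
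$$\delta_i(a)=x_i^{-1}ax_i,\qquad\rho_k(a)=ar_k.$$
Put $M=F\rtimes\Phi$ and $b_n=au_n$. The exponent sum of $a$ is the required homomorphism, and (iii) is clear.

The words $u\in\gp{x_1,\dots,x_m}$ such that some element of $\Phi$ sends $a$ to $au$ form a subgroup containing all $r_k$. Conjugating by $\delta_i^{\pm1}$ shows that this subgroup is normal, which gives (i). Conversely, suppose that $ga^eg^{-1}=b_n^{e'}$ with $e\ne0$. Then $e=e'$, and $gag^{-1}=b_n$ because roots are unique in $F$. The homomorphism $M\to G$ killing $a$ and $\Phi$ now shows that $u_n=1$ in $G$.
\end{proof}

Let $T$ be Thompson's finitely presented infinite simple group of homeomorphisms of $\mathbb R/\Z$, see \cite{CFP}. Let $\widetilde T$ be the group of all lifts of its elements to $\mathbb R$, and let $z\in\widetilde T$ be the unit translation. We use three central extensions $\widehat Q\to Q$:
$$\text{(E1)}\ \ \Z/4\to\Z/2,\qquad\text{(E2)}\ \ \widetilde T/\gp{z^2}\to T,\qquad\text{(E3)}\ \ \widetilde T\to T.$$
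In each case $Q$ is simple, $\widehat Q$ is finitely presented with solvable word problem, and the extension does not split. For (E2) and (E3), the last assertion holds because the rotation of order $2$ has no lift of order $2$.

Choosing the lifts which send $0$ into $[0,1)$ gives a cocycle for (E3) with values in $\{0,1\}$. A central extension of a finitely generated group $G$ by $\Z$ with bounded cocycle is quasi-isometric to $G\times\Z$, by \cite{Gersten}. This applies to the pull-back of (E3) under any homomorphism $G\to T$.

Fix $n$ and one of the three extensions. Set $a_1=a_3=a$ and $a_2=b_n$, take three copies $Q_1,Q_2,Q_3$ of $Q$, and let
$$K=\gp{M,Q_1,Q_2,Q_3\mid[a_k,Q_k]=1,\ k=1,2,3}.$$
The conjugates of the $Q_k$ will be called \emph{factors}. Let $N$ be the subgroup they generate.

\begin{lemma}\label{lem:factors}
The factors are exactly the maximal simple subgroups of $K$. The normalizer of $Q_k$ is $Q_k\times\gp{a_k}$, and the centralizer of $N$ is trivial. If $Q=T$, then every finite index subgroup of $K$ contains $N$ and has no non-trivial finite normal subgroup.
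\end{lemma}

\begin{proof}
The presentation shows that $K=N\rtimes M$, where $N$ is the free product of the groups $gQ_kg^{-1}$ over all $k$ and all $g\gp{a_k}\in M/\gp{a_k}$. This gives the normalizers. A free-by-free group has no simple subgroups, so a simple subgroup of $K$ lies in $N$, and hence in a factor by the Kurosh theorem. Distinct factors intersect trivially, and the first claim follows.

The centralizer of $N$ normalizes $Q_1$ and $Q_3$, so it lies in $\gp a$. Being normal, it is trivial by Lemma \ref{lem:miller}(iii). If $Q=T$, then $N$ has no non-trivial finite quotient. It therefore lies in each finite index subgroup of $K$ and centralizes the finite normal subgroups of the latter.
\end{proof}

Let $\pi_i\colon K\to Q$ be the homomorphism identifying $Q_i$ with $Q$ and killing $M$ and the other two $Q_k$. For $i=1,2$, consider the pull-back
$$G_i=\{(g,q)\in K\times\widehat Q\mid q\text{ maps to }\pi_i(g)\}.$$

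\begin{proposition}\label{prop:central}
If $n\in X$, then $G_1\cong G_2$. If $n\notin X$ and $j\geqslant0$, then $G_1\times\Z^j$ and $G_2\times\Z^j$ are not isomorphic in case {\rm(E1)}, not commensurable in case {\rm(E2)}, and not virtually isomorphic in case {\rm(E3)}.
\end{proposition}

\begin{proof}
Suppose that $b_n=gag^{-1}$ with $g\in M$, and write $q_k\in Q_k$ for the copy of $q\in Q$. There is an involutive automorphism $\theta$ of $K$ which fixes $M$ and $Q_3$ and satisfies $\theta(q_1)=g^{-1}q_2g$ and $\theta(q_2)=gq_1g^{-1}$. Since $\pi_2\theta=\pi_1$, we get $G_1\cong G_2$.

Now let $n\notin X$. In case (E3) the kernel of $G_i\times\Z^j\to K$ is torsion-free. So, by Lemma \ref{lem:factors}, finite index subgroups of $G_i\times\Z^j$ have no non-trivial finite normal subgroups. In all cases it therefore suffices to exclude an isomorphism $H_1\cong H_2$, where $H_i\leqslant G_i\times\Z^j$ has finite index, and is the whole group in case (E1).

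The image $\overline H_i$ of $H_i$ in $K$ contains $N$, so it has trivial center. Hence the kernel of $H_i\to\overline H_i$ is the center of $H_i$, and an isomorphism $H_1\to H_2$ induces an isomorphism $\varphi\colon\overline H_1\to\overline H_2$. By Lemma \ref{lem:factors}, $\varphi$ sends factors to factors.

A conjugate of $Q_i$ does not lift to a subgroup of $H_i$, since a lift would split $\widehat Q\to Q$. Any other factor is killed by $\pi_i$, so it lifts to $G_i$. This lift lies in $H_i$, because either $H_i$ is the whole group or $Q$ is infinite simple. It follows that $\varphi(Q_1)$ is conjugate to $Q_2$, while $\varphi(Q_3)$ is conjugate to $Q_1$ or $Q_3$.

Choose $e>0$ with $a^e\in\overline H_1$. Then $\varphi(a^e)$ has infinite order and centralizes both $\varphi(Q_1)$ and $\varphi(Q_3)$. The centralizer of $Q_k$ is $Z(Q_k)\times\gp{a_k}$, and $|Z(Q_k)|\leqslant2$. So $\varphi(a^{2e})$ is conjugate in $K$ to a non-trivial power of $b_n$, and also to a non-trivial power of $a$. After retracting onto $M$, this contradicts Lemma \ref{lem:miller}(ii).
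\end{proof}

The next definition records what is needed later to tell different pairs apart.

\begin{definition}\label{def:level}
A finitely generated group \emph{has level} $j\geqslant1$ if it contains a central copy of $\Z^j$ and is quasi-isometric to $J\times\Z^e$, where $e\in\{j,j+1\}$ and $J$ is as follows: $J=J'*_{\gp c}J''$ is non-amenable, $J',J''$ are finitely generated and different from $\gp c$, and some homomorphism $J\to\Z$ sends $c$ to $1$.
\end{definition}

\begin{corollary}\label{cor:algebraic}
Let $i\in\{1,2,3\}$, let $X$ be r.e., and let $j(n)\geqslant1$ be computable. There are computable sequences of groups $U_n,V_n$ of level $j(n)$, with uniformly solvable word problem, such that $U_n\sim_iV_n$ if and only if $n\in X$. Moreover, $U_n\sim_kV_n$ never holds for $k<i$, and always holds for $k>i$.
\end{corollary}

\begin{proof}
Use the extension (E$i$), write $j=j(n)$, and put $U_n=G_1\times\Z^j$.

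For $i=1$ take $V_n=G_2\times\Z^j$. Since $\ker\pi_k$ has finite index in both $K$ and $G_k$, the groups $U_n$ and $V_n$ are commensurable with $K\times\Z^j$.

For $i=2$ take $V_n=G_2\times\Z/3\times\Z^j$. Both groups are virtually isomorphic to $K\times\Z^j$, and only $V_n$ has a central element of order $3$.

For $i=3$ take $V_n=G_2^+\times\Z^j$, where $G_2^+$ is the pull-back of (E2) under $G_2\to K\xrightarrow{\pi_3}T$. Then $V_n\sim_3G_2\times\Z^j$, and both $U_n$ and $V_n$ are quasi-isometric to $K\times\Z^{j+1}$. The group $G_2^+$ contains a copy of the non-split extension (E2) over $Q_3$. A finite index subgroup of this copy maps onto $T$, so it contains the central involution. Thus every finite index subgroup of $V_n$ has a central involution. No finite index subgroup of $U_n$ has one, so $U_n\not\sim_2V_n$.

The group $K$ is obtained from $M$ by successively amalgamating the groups $\gp{a_k}\times Q_k$ along $\gp{a_k}$. The homomorphism $M\to\Z$ extends to $K$, so $U_n$ and $V_n$ have level $j$. All claims about the relations now follow from Proposition \ref{prop:central} and Whyte's theorem.

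The same homomorphism reduces membership in $\gp{a_k}$ to the word problem. Hence the word problem is solvable, uniformly in $n$, in $K$ and therefore in the pull-backs. Finally, to present a pull-back under $\pi_k$, replace $Q_k$ by $\widehat Q$ in the presentation and declare the kernel of $\widehat Q\to Q$ to be central. For $G_2^+$, do this for both $Q_2$ and $Q_3$.
\end{proof}

\section{Separation by subsets of polynomial growth}\label{sec:solid}

Let $G$ be a group with a fixed finite generating set. For $\Omega\subseteq G$, let $\Omega^{+r}$ be its $r$-neighborhood, and let $\partial\Omega$ be the set of endpoints of the edges of the Cayley graph which join $\Omega$ to its complement.

\begin{definition}
A subset of $G$ is \emph{$(\kappa,d)$-thin} if it has at most $\kappa r^d$ points in each ball of radius $r\geqslant1$, and \emph{$d$-thin} if this holds for some $\kappa$. The group $G$ is \emph{$d$-solid} if for each $\kappa$ there is $R$ such that, whenever $\partial\Omega$ is $(\kappa,d)$-thin, one of $\Omega$ and $G\setminus\Omega$ contains no ball of radius $R$.
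\end{definition}

Thinness passes, with controlled constants, to subsets, finite unions, bounded neighborhoods, and preimages under injective Lipschitz maps. If $f$ is a $\lambda$-Lipschitz map between groups, then $\partial f^{-1}(\Omega)\subseteq f^{-1}((\partial\Omega)^{+\lambda})$. Consequently $d$-solidity is a bi-Lipschitz invariant. It clearly implies $d'$-solidity for $d'\leqslant d$.

\begin{lemma}\label{lem:solid}
Suppose that $G$ contains $A\cong\Z^k$ with $k\geqslant d+2$, and has a finite generating set $S$ such that $A\cap sAs^{-1}$ has rank at least $d+1$ for all $s\in S$. Then $G$ is $d$-solid.
\end{lemma}

\begin{proof}
We may assume that $S$ contains a basis of $A$. Let $\partial\Omega$ be $(\kappa,d)$-thin.

First let $G=\Z^k$ with its standard generators, and consider a cube $I$ with $r^k$ points. Join each point of $I\cap\Omega$ to each point of $I\setminus\Omega$ by changing the coordinates in order. Each such path uses one of the at most $k\kappa(kr)^d$ edges of $I$ which leave $\Omega$. Each edge is used by at most $r^{k+1}$ paths. Hence
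$$\min\{|I\cap\Omega|,|I\setminus\Omega|\}\leqslant2r\cdot k\kappa(kr)^d\leqslant\kappa_1r^{k-1},\qquad\kappa_1=2k^{d+1}\kappa.$$
Choose $r_0$ so that $\kappa_1(r^{k-1}+(r+1)^{k-1})<r^k$ for $r\geqslant r_0$. In a cube of side $r\geqslant r_0$, either $\Omega$ or its complement has a strict majority, and nested cubes of sides $r$ and $r+1$ have the same majority. Thus one of the two sets is in the minority in all these cubes. This set contains no ball of radius $kr_0$. So it lies in $(\partial\Omega)^{+kr_0}$ and is $d$-thin.

In general, apply this to the sets $\Omega_g=\{h\in A\mid gh\in\Omega\}$, $g\in G$, whose boundaries are uniformly thin. Exactly one of $\Omega_g$ and $A\setminus\Omega_g$ is $d$-thin, and it contains no ball of some radius $R=R(\kappa)$. Call $g$ \emph{inner} if $A\setminus\Omega_g$ is the thin one.

Suppose that exactly one of $g$ and $gs$ is inner, where $s\in S$, and take $\Z^{d+1}\cong A_0\leqslant A\cap sAs^{-1}$. For all $h\in A_0$ outside a $d$-thin set, exactly one of the adjacent points $gh$ and $ghs=gs(s^{-1}hs)$ lies in $\Omega$, so $gh\in\partial\Omega$. But the set of $h\in A_0$ with $gh\in\partial\Omega$ is also $d$-thin. This makes $\Z^{d+1}$ itself $d$-thin, which is absurd. Hence either all elements of $G$ are inner, and $G\setminus\Omega$ contains no $R$-ball, or none is, and $\Omega$ contains no $R$-ball.
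\end{proof}

\begin{corollary}\label{cor:levels}
A group of level $j$ is not quasi-isometric to a group of level $j'\geqslant j+4$.
\end{corollary}

\begin{proof}
The second group is $(j+2)$-solid by Lemma \ref{lem:solid}. By Whyte's theorem it suffices to show that the group $J\times\Z^e$ of Definition \ref{def:level} is not $(e+1)$-solid. This group is an amalgam over $C=\gp c\times\Z^e$, which is a retract and is therefore $(e+1)$-thin. Take generators in the two factors of the amalgam, and let $\Omega$ consist of the elements outside $C$ whose reduced form starts in the first factor. Then $\partial\Omega\subseteq C^{+1}$. Both $\Omega$ and its complement contain elements with arbitrarily long reduced forms, and hence arbitrarily large balls.
\end{proof}

\section{Quasi-isometries between cyclic amalgams}\label{sec:amalgam}

In this section $P$ is a finitely generated non-amenable group, $\chi\colon P\to\Z$ is a homomorphism, $c\in P$ satisfies $\chi(c)=1$, and $L\leqslant\ker\chi$ is a subgroup commuting with $c$. We assume:
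\begin{itemize}
\item[(P1)] every element of $P$ which conjugates a non-trivial power of $c$ into $\gp c$ belongs to $L\times\gp c$;
\item[(P2)] $P\times\Z^e$ is $(e+1)$-solid for every $e\geqslant0$.
\end{itemize}
Let $B=\Z^4\rtimes\gp c$, where $c$ acts on both summands of $\Z^2\oplus\Z^2$ by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. No non-trivial power of $c$ fixes a non-zero vector. The group $B$ is amenable of exponential growth, and $B\times\Z^e$ is $(e+1)$-solid by Lemma \ref{lem:solid}. With $B_1,B_2$ copies of $B$, put
$$J_1=P*_{\gp c}B,\qquad J_2=B_1*_{\gp c}P*_{\gp c}B_2.$$
Since $P$ and $B$ retract onto $\gp c$, all vertex and edge groups of these amalgams are retracts.

The quasi-isometry below is obtained by moving the places where the copies of $B$ are attached, in the spirit of Papasoglu and Whyte's work on free products \cite{PW}.

\begin{proposition}\label{prop:flexible}
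If $L$ contains a free group $F$ of rank $2$, then $J_1$ and $J_2$ are bi-Lipschitz equivalent.
\end{proposition}

\begin{proof}
By Whyte's theorem there is a bijection $\beta_0\colon F\times\{1,2\}\to F$ at bounded distance from the projection. Fix left coset representatives $r$ for $F\times\gp c$ in $J_2$, and define a bijection $\beta\colon J_2\times\{1,2\}\to J_2$ by
$$\beta(rlc^k,i)=r\beta_0(l,i)c^k\qquad(l\in F,\ k\in\Z).$$
Then $\beta(gc,i)=\beta(g,i)c$, and $g^{-1}\beta(g,i)$ ranges over a finite subset of $P$.

Let $P$ act on the set $J_2$ by right multiplication. Let $B$ act on it by $\beta(g,i)\cdot b=\beta(gb_i,i)$, where $b_i\in B_i$ is the copy of $b$. These actions are free and agree on $c$, so they define a right action of $J_1$.

Consider the graph whose vertices are the $P$-orbits and the $B$-orbits, and whose edges are the $\gp c$-orbits. The edge $\beta(g\gp c\times\{i\})$ joins $gP$ to $\beta(gB_i\times\{i\})$. So this graph is isomorphic to the Bass--Serre tree of $J_2$. As it is connected, $J_1$ acts transitively. A reduced word representing an element of $J_1\setminus\gp c$ carries each point along a non-backtracking sequence of at least two edges. Hence $J_1$ acts freely, and an orbit map $J_1\to J_2$ is a bijection.

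This map is Lipschitz, because each element of $P$ or $B$ moves all points a bounded distance. For its inverse, note that one passes from $g$ to $gp$, with $p\in P$, by the action of $p$. One passes from $g$ to $gb_i$ through $\beta(g,i)$ and $\beta(gb_i,i)$, by an element of $J_1$ whose length is bounded independently of $g$. So the inverse is Lipschitz too.
\end{proof}

In the opposite direction we count the vertex spaces attached along a family of parallel lines. Such counts are among the invariants of two-ended splittings used by Cashen and Martin \cite{CM}. Here the number may be infinite, but a parity obstruction survives. Step 1 adapts an orientation argument from \cite[\S3]{PW}.

\begin{proposition}\label{prop:rigid}
If every finitely generated subgroup of $L$ is finite of odd order, then $J_1\times\Z^e$ and $J_2\times\Z^e$ are not quasi-isometric for any $e\geqslant0$.
\end{proposition}

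\begin{proof}
Put $W_m=J_m\times\Z^e$ and $C=\gp c\times\Z^e$, and choose generators of $W_m$ in the vertex groups. Call the left cosets of $C$ \emph{walls}, those of $P\times\Z^e$ \emph{$P$-pieces}, and those of the copies of $B\times\Z^e$ \emph{$B$-pieces}. A wall of $W_m$ lies in one $P$-piece and in $m$ $B$-pieces. Walls and pieces, joined by inclusion, are the vertices of a tree. A path in the Cayley graph between two walls or pieces meets every wall on the corresponding segment of this tree.

The complement of a wall $Y$ is partitioned into \emph{branches}, one for each piece containing $Y$, and a path leaving a branch must enter $Y$. Since $C$ is a retract, walls are uniformly $(e+1)$-thin, and so are the boundaries of branches. Pieces have exponential growth, so they are not thin. In particular, no piece lies in a bounded neighborhood of a wall, and hence none lies in a bounded neighborhood of another piece.

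Suppose that the groups are quasi-isometric. By Whyte's theorem there is a bi-Lipschitz bijection $f\colon W_2\to W_1$.

\smallskip
\emph{Step 1. There is $D$ such that, for every piece $\Pi$, we have $f(\Pi)\subseteq(\Pi')^{+D}$ for some piece $\Pi'$.}
Let $\Omega$ be a branch at a wall $Y$ of $W_1$. Identify $\Pi$ with $P\times\Z^e$ or $B\times\Z^e$ by a left translation. The boundary of $\Pi\cap f^{-1}(\Omega)$ in this group is $(e+1)$-thin, with a uniform constant. By solidity, either all points of $f(\Pi)\cap\Omega$ are uniformly close to the complement of $\Omega$, or all points of $f(\Pi)\setminus\Omega$ are uniformly close to $\Omega$. So there is $D$, independent of $\Pi,Y,\Omega$, such that $f(\Pi)\setminus Y^{+D}$ is disjoint from $\Omega$ or contained in $\Omega$. This set is non-empty, so it lies in exactly one branch at $Y$. We say that $Y$ \emph{points to} the corresponding piece.

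Suppose that every piece contains a wall pointing to another piece. Then the tree has a ray whose walls $Y_1,Y_2,\dots$ all point forward. A fixed $x\in f(\Pi)$ lies neither in $Y_k^{+D}$ nor in the forward branch at $Y_k$ when $k$ is large, a contradiction. Hence there is a piece $\Pi'$ all of whose walls point to $\Pi'$. A point of $f(\Pi)\setminus\Pi'$ lies in one of the other branches at some wall of $\Pi'$, so it is within $D$ of that wall.

\smallskip
\emph{Step 2. The map $\Pi\mapsto\Pi'$ is a bijection preserving the two types of pieces.}
Apply Step 1 to $f^{-1}$ as well. No piece lies in a bounded neighborhood of another, so the two maps on pieces are mutually inverse. After enlarging $D$, the Hausdorff distance between $f(\Pi)$ and $\Pi'$ is at most $D$, as is that between $\Pi$ and $f^{-1}(\Pi')$. Pieces are cosets of retracts, hence undistorted. Since $B\times\Z^e$ is amenable and $P\times\Z^e$ is not, types are preserved.

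\smallskip
\emph{Step 3. A $P$-piece $\Pi$ meets a $B$-piece $\Theta$ if and only if $\Pi'$ meets $\Theta'$.}
It suffices to show, in either group, that $\Pi$ and $\Theta$ are disjoint exactly when $\Pi^{+r}\cap\Theta^{+r}$ is $e$-thin for every $r$. If they meet, they share a wall, and a wall is not $e$-thin. If they are disjoint, the segment from $\Pi$ to $\Theta$ passes through two distinct walls $Y_1,Y_2$ of one $B$-piece, and
$$\Pi^{+r}\cap\Theta^{+r}\subseteq Y_1^{+r}\cap Y_2^{+r}.$$
After a translation, $Y_1=C$ and $Y_2=vC$ with $v\in\Z^4$ non-trivial. The vectors $c^{-k}vc^k$ are pairwise distinct. So only finitely many of the cosets $c^k\Z^e$ come within $2r$ of $vC$, and the intersection is $e$-thin.

\smallskip
\emph{Step 4. The parity count.}
Choose $\Pi$ with $\Pi'=P\times\Z^e$. A wall $Y\subseteq\Pi$ lies in two $B$-pieces $\Theta_1,\Theta_2$. By Step 3, $Y_i=\Pi'\cap\Theta_i'$ is a wall for $i=1,2$. A wall of $W_1$ lies in just one $B$-piece. So $Y_1\ne Y_2$ and, as $Y$ varies, the pairs $\{Y_1,Y_2\}$ partition the set of walls of $\Pi'$.

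Every path from $\Pi'$ to $\Theta_i'$ meets $Y_i$, so
$$f(Y)\subseteq(\Pi')^{+D}\cap(\Theta_i')^{+D}\subseteq Y_i^{+D}.$$
Likewise $f^{-1}(Y_i)\subseteq Y^{+D}$. Hence paired walls are at Hausdorff distance at most some constant $D'$.

The walls $lC$, $l\in L$, are distinct. So only finitely many $l\in L$ have $lC$ within Hausdorff distance $D'$ of $C$. These elements generate a subgroup $L_0$ of finite odd order. If a wall $gC$ with $g\in P$ is at finite Hausdorff distance from $C$, then its orbit under $\gp c$ is finite, so $g\in L\times\gp c$ by (P1). Translating by $l\in L_0$, we see that a wall of $\Pi'$ within Hausdorff distance $D'$ of $lC$ has the form $l'C$ with $l'\in L_0$. Thus $\{lC\mid l\in L_0\}$ is a disjoint union of pairs, although it has odd cardinality.
\end{proof}

\section{Finitely presented groups with prescribed centralizers}\label{sec:centralizer}

Fix a $\Sigma^0_2$ set $X=\{n\mid\exists k\,\forall t\ R(n,k,t)\}$. We encode it in the two alternatives for $L$ considered above. The use of intersections of finitely generated subgroups goes back to Higman's benign subgroups, see \cite[IV.7]{LS}.

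\begin{proposition}\label{prop:intersection}
There is a finitely presented group $H$ with solvable word problem, and there are subgroups $E,E_0,E_1,\dots$ of $H$, with computable finite generating sets and uniformly decidable membership, such that $L_n=E\cap E_n$ contains a free group of rank $2$ if $n\in X$, and is a locally finite $3$-group if $n\notin X$.
\end{proposition}

\begin{proof}
The free group $F$ of rank $2$ is residually a finite $3$-group. So for each $t$ we can find, by a search, a finite $3$-group quotient $\Phi_t$ of $F$ in which no non-trivial element of length at most $t$ dies. Put $L_{n,k}=F$ if $R(n,k,t)$ holds for all $t$. Otherwise put $L_{n,k}=\Phi_t$ for the least $t$ at which it fails.

The word problem in these groups is uniformly solvable. Given a word of length $\ell$, test $R(n,k,t)$ for $t\leqslant\ell$. If a test fails, we know the finite group $L_{n,k}$. If none fails, the word is trivial exactly when it is trivial in $F$. The groups $L_n=\bigoplus_kL_{n,k}$ have the required structure. Their direct sum $L_*$ has solvable word problem in its natural generators $l_0,l_1,\dots$, and membership in $L_n$ is uniformly decidable.

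Write $F(x,y)$ for the free group on $x,y$. With $i$ and $n$ ranging over $\N$, define
\begin{align*}
E&=\gp{L_**F(x,y),\ F(x',y')\mid l_ix^iyx^{-i}=(x')^iy'(x')^{-i}},\\
D_0&=\gp{E,v_0,v_1,\dots\mid[v_n,L_n]=1},\\
D&=\gp{D_0,\ F(u,v)\mid v_n=u^nvu^{-n}}.
\end{align*}
Here $E$ and $D$ are amalgams over free groups of infinite rank, and $D_0$ is a multiple HNN extension. The group $E$ is generated by $x,y,x',y'$, and $D$ by $E,u,v$. Put $E_n=v_nEv_n^{-1}$. By Britton's lemma, $E\cap E_n=L_n$.

Membership in $\gp{x^iyx^{-i}\mid i\in\N}$ is decidable in $F(x,y)$. The retraction $L_**F(x,y)\to F(x,y)$ maps $\gp{l_ix^iyx^{-i}\mid i\in\N}$ isomorphically onto that subgroup, so membership is decidable there too. Normal forms now solve the word problem in $E$ and decide membership in the $L_n$. This solves the word problem in $D_0$. Since $\gp{v_0,v_1,\dots}$ is a retract of $D_0$, the word problem in $D$ is solvable as well. Finally, $E$ is a retract of $D$, so membership in $E$ and in its conjugates $E_n$ is uniformly decidable in $D$.

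By the theorem of Birget, Olshanskii, Rips and Sapir \cite{BORS}, a finitely generated group with solvable word problem embeds as an undistorted subgroup in a finitely presented group with a recursive isoperimetric function, hence with solvable word problem. Let $H$ be such a group for $D$. As $D$ is undistorted, a finite search decides whether an element of $H$ lies in $D$ and, if so, expresses it in the generators of $D$. The claim follows.
\end{proof}

Let $A$ and $A'$ be copies of $\Z^2$. Put $H'=H\times T\times A\times A'$ and
$$P_n=\gp{H',s,t\mid[s,E\times A]=[t,E_n\times A']=1},\qquad c=st.$$
Let $\chi$ be the exponent sum of $s$. The groups $P_n$ form a computable sequence with uniformly solvable word problem.

\begin{lemma}\label{lem:P}
The data $(P_n,\chi,c,L_n)$ satisfy the assumptions of Section \ref{sec:amalgam}.
\end{lemma}

\begin{proof}
Killing $H'$ gives a retraction $\rho\colon P_n\to F(s,t)$, so $P_n$ is non-amenable. Clearly $L_n$ lies in $\ker\chi$ and commutes with $c$. Condition (P2) follows from Lemma \ref{lem:solid}, applied to the subgroup $A\times A'\times\Z^e$.

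For (P1), suppose that $gc^kg^{-1}\in\gp c$ with $k\ne0$. Applying $\chi$ shows that $g$ commutes with $c^k$. Hence $\rho(g)\in\gp{st}$, and after multiplying $g$ by a power of $c$ we may assume $\rho(g)=1$. The Bass--Serre tree of $P_n$ maps $\rho$-equivariantly to the Cayley tree of $F(s,t)$, and this map is injective on the axis of $c$. The element $g$ preserves the axis, so it fixes the axis pointwise. In particular, it fixes the vertices $t^{-1}H'$, $H'$ and $sH'$. Thus $g\in(E_n\times A')\cap(E\times A)=L_n$.
\end{proof}

\begin{corollary}\label{cor:sigma}
Let $X$ be a $\Sigma^0_2$ set and let $j(n)\geqslant1$ be computable. There are computable sequences of groups $U_n,V_n$ of level $j(n)$, with uniformly solvable word problem, which are never virtually isomorphic, and which are quasi-isometric if and only if $n\in X$.
\end{corollary}

\begin{proof}
Form $J_1$ and $J_2$ from $P_n$. The group $J_2$ retracts onto $T\leqslant H'$, by killing all the other generators. Let $\widetilde J_2$ be the pull-back of (E3) under this retraction, and put
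$$U_n=J_1\times\Z^{j+1},\qquad V_n=\widetilde J_2\times\Z^j,\qquad j=j(n).$$
Then $V_n$ is quasi-isometric to $J_2\times\Z^{j+1}$, and both groups have level $j$. By Propositions \ref{prop:flexible} and \ref{prop:rigid}, they are quasi-isometric exactly when $n\in X$. Presentations and solutions of the word problem are obtained as in Corollary \ref{cor:algebraic}.

It remains to exclude virtual isomorphism. Let $g\in J_1$ have a finite conjugacy class. Then $g$ commutes with a non-trivial element of each conjugate of $\Z^4\leqslant B$. Such an element fixes just one vertex of the Bass--Serre tree. So $g$ fixes all $B$-vertices, and therefore the whole tree. Distinct conjugates of $\gp c$ in $B$ intersect trivially, so $g=1$. Consequently a finite index subgroup $H_1\leqslant U_n$ has no non-trivial finite normal subgroup, and its center lies in $\Z^{j+1}$. Each non-trivial central element of $H_1$ thus survives under some homomorphism $H_1\to\Z$.

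On the other hand, $V_n$ contains $\widetilde T$, with $z$ central in $V_n$. If $H_2\leqslant V_n$ has finite index, then $H_2\cap\widetilde T$ maps onto $T$ and contains some $z^k\ne1$. Every homomorphism $H_2\cap\widetilde T\to\Z$ kills $z^k$: otherwise its kernel would meet $\gp z$ trivially and map onto $[T,T]=T$, splitting (E3). So each quotient of $H_2$ by a finite normal subgroup has a non-trivial central element killed by all homomorphisms to $\Z$. It cannot be isomorphic to $H_1$.
\end{proof}

\section{Higher rank lamplighter groups}\label{sec:lamp}

By Whyte's theorem, separating $\sim_4$ from $\sim_5$ requires amenable groups. For $d\geqslant3$, let $p$ be the least prime with $p\geqslant d$. For the rings $\mathcal L=\Z/p^2$ and $\mathcal L=\Z/p\times\Z/p$, put
$$\Gamma_d(\mathcal L)=\mathcal L[x,(x+1)^{-1},\dots,(x+d-1)^{-1}]\rtimes\Z^{d-1},$$
where the $i$th basis vector acts as multiplication by $x+i$. Denote these two metabelian groups by $\Gamma_d$ and $\Gamma_d'$ respectively. Let $\Lambda_d\leqslant\Gamma_d$ be the preimage of $2\Z\times\Z^{d-2}$. We use the following results.
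\begin{itemize}
\item Both $\Gamma_d$ and $\Gamma_d'$ have the Diestel--Leader graph $DL_d(p^2)$ as a Cayley graph. They have explicit finite presentations, and are of type $F_{d-1}$ but not $F_d$ (Bartholdi, Neuhauser and Woess \cite[\S\S3--4]{BNW}). As finiteness properties are quasi-isometry invariants \cite{Alonso}, different values of $d$ give different quasi-isometry classes.
\item The groups $\Lambda_d$ and $\Gamma_d$ are not bi-Lipschitz equivalent (Dymarz, Peng and Taback \cite[Thm.~1.2]{DPT}, with $k=2$ and $q=p^2$).
\end{itemize}

\begin{lemma}\label{lem:lamp}
The groups $\Lambda_d$ and $\Gamma_d'$ are not virtually isomorphic.
\end{lemma}

\begin{proof}
The group $\Lambda_d$ contains an infinite direct sum of copies of $\Z/p^2$. So each finite index subgroup contains infinitely many $p$th powers of elements of order $p^2$, and its quotients by finite normal subgroups have elements of order $p^2$. In the corresponding subquotients of $\Gamma_d'$, every torsion element has order dividing $p$.
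\end{proof}

Let $X$ be r.e. Rabin's construction \cite{Rabin}, applied to the words $u_n$ in the proof of Lemma \ref{lem:miller}, gives a computable sequence of groups $A_n$ with $A_n=1$ if and only if $n\in X$. Put
$$\Delta_n=(A_n*A_n*A_n)\times(A_n*A_n*A_n).$$
This group is trivial for $n\in X$, and is one-ended and non-amenable for $n\notin X$.

\begin{proposition}\label{prop:lamp}
Let $U=\Lambda_d*\Delta_n$.
\begin{itemize}
\item[(i)] $U\sim_4\Gamma_d'$ if and only if $n\in X$. None of the other four relations ever holds between these groups.
\item[(ii)] $U\sim_5U\times\Z/2$ if and only if $n\notin X$. These groups are always commensurable and never isomorphic.
\item[(iii)] None of $U$, $U\times\Z/2$, $\Gamma_d'$ is quasi-isometric to a group that has a level, or to a group of one of these three forms with a different value of $d$ (and any $X$ and $n$).
\end{itemize}
\end{proposition}

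\begin{proof}
If $n\notin X$, then $U$ is non-amenable. So $U\not\sim_4\Gamma_d'$, while $U\sim_5U\times\Z/2$ by Whyte's theorem. If $n\in X$, then $U=\Lambda_d$. For $\gamma\in\Gamma_d\setminus\Lambda_d$, the map $(g,i)\mapsto g\gamma^i$, $i=0,1$, is a bijective quasi-isometry $\Lambda_d\times\Z/2\to\Gamma_d$. Hence $\Lambda_d\times\Z/2\sim_5\Gamma_d\sim_5\Gamma_d'$, and these groups are quasi-isometric but not bi-Lipschitz equivalent to $\Lambda_d$. Lemma \ref{lem:lamp} completes (i), and comparing abelianizations completes (ii).

A group that has a level is one-ended and non-amenable, whereas the groups in (iii) are amenable or have infinitely many ends. The amenable ones are quasi-isometric to $\Gamma_d$. The others are quasi-isometric to a free product of the one-ended groups $\Lambda_d$ and $\Delta_n$, of which only the first is amenable. By \cite[Thm.~0.4]{PW}, quasi-isometric free products of one-ended groups have the same set of quasi-isometry types of factors. In either case the quasi-isometry class determines $d$.
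\end{proof}

\section{Proofs of the realization theorems}\label{sec:proofs}

Let $X_0$ be a $\Sigma^0_2$ set and let $X_1,\dots,X_5$ be r.e.\ sets. For $0\leqslant i\leqslant5$ and $n\in\N$, we define a pair $(U_{i,n},V_{i,n})$ from the set $X_i$. For $i=0$ use Corollary \ref{cor:sigma}, and for $i=1,2,3$ use Corollary \ref{cor:algebraic}, in each case with level $4(4n+i+1)$. For $i=4$ take the pair in Proposition \ref{prop:lamp}(i) with $d=2n+3$. For $i=5$ take the pair in Proposition \ref{prop:lamp}(ii) with $d=2n+4$. These groups have the following properties.

\begin{description}
\item[(a)] Their presentations are computable from $(i,n)$. For $i\leqslant3$ they are non-amenable and their word problem is uniformly solvable.
\item[(b)] Groups from different pairs are not quasi-isometric, by Corollary \ref{cor:levels} and Proposition \ref{prop:lamp}(iii). So none of the five relations holds between them.
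\item[(c)] The relations between $U_{i,n}$ and $V_{i,n}$ are given by the table below.
\end{description}
$$
\begin{array}{c|ccccc}
i&\sim_1&\sim_2&\sim_3&\sim_4&\sim_5\\\hline
0&\text{no}&\text{no}&\text{no}&n\in X_0&n\in X_0\\
1&n\in X_1&\text{yes}&\text{yes}&\text{yes}&\text{yes}\\
2&\text{no}&n\in X_2&\text{yes}&\text{yes}&\text{yes}\\
3&\text{no}&\text{no}&n\in X_3&\text{yes}&\text{yes}\\
4&\text{no}&\text{no}&\text{no}&n\in X_4&\text{no}\\
5&\text{no}&\text{yes}&\text{yes}&\text{yes}&n\notin X_5
\end{array}
$$

\begin{proof}[Proof of Theorem \ref{thm:five}]
Choose r.e.\ sets $X_i$ of degree $\mathbf d_i$, and take the presentations of all $U_{i,n},V_{i,n}$ with $1\leqslant i\leqslant5$. This class is r.e.\ by (a). By (b), the problem $\sim_k$ within it is Turing equivalent to $\{(i,n)\mid U_{i,n}\sim_kV_{i,n}\}$. By (c), this set has the degree of $X_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
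Choose r.e.\ sets $X_i$ of degree $\mathbf d_i$ for $i=1,2,3$, and a $\Sigma^0_2$ set $X_0$ of degree $\mathbf d_4$. Take the presentations of all $U_{i,n},V_{i,n}$ with $0\leqslant i\leqslant3$. The degrees are read off from (b) and (c) as before, and the remaining assertions follow from (a).
\end{proof}

\section{Upper bounds and optimality}\label{sec:upper}

The next proposition shows that Theorem \ref{thm:four} lists every possible quadruple of degrees. The definition of a quasi-isometry refers to word metrics, which need not be computable. We get around this by describing quasi-isometries through local rules, an idea used by Cohen \cite{Cohen} in the study of subshifts of finite type.

\begin{proposition}\label{prop:upper}
On the class of all finite presentations, the relations $\sim_1,\sim_2,\sim_3$ are r.e., and the relations $\sim_4,\sim_5$ are $\Sigma^0_2$.
\end{proposition}

\begin{proof}
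The first part is standard. Isomorphisms are found by Tietze transformations, and presentations of finite index subgroups are enumerated by the Reidemeister--Schreier process. Finite normal subgroups are enumerated by searching for finite sets of words which are provably closed under products and under conjugation by the generators.

For the second part, let $G=\gp{S\mid R}=F/N$ and $G'=\gp{S'\mid R'}=F'/N'$, with $F,F'$ free on $S,S'$. For $\kappa\in\N$, a \emph{$\kappa$-system} consists of $\kappa$-Lipschitz maps $f\colon F\to F'$ and $f'\colon F'\to F$, and of maps $u\colon F\to F$ and $u'\colon F'\to F'$ with values of length at most $\kappa$, all four sending $1$ to $1$. Put $h=f'\circ f$. Given finite sets $Z\subseteq N$ and $Z'\subseteq N'$, call the system \emph{admissible} if, for all $w\in F$, $v\in N$, $r\in R$ and $s\in S$,
\begin{gather}
f(vw)=f(v)f(w),\label{eq:1}\\
f(w)^{-1}f(wr)\in Z',\label{eq:2}\\
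h(w)^{-1}h(ws)\,\big(u(w)^{-1}s\,u(ws)\big)^{-1}\in Z,\label{eq:3}
\end{gather}
and the same holds with the two groups interchanged. We claim that $G\sim_4G'$ if and only if there is an admissible system for some $\kappa,Z,Z'$. The same is true of $\sim_5$, with the additional requirement that $u$ and $u'$ be trivial.

Take an admissible system. By \eqref{eq:1}, the restriction of $f$ to $N$ is a homomorphism, and $f(wrw^{-1})=f(wr)f(w)^{-1}$, which lies in $N'$ by \eqref{eq:2}. Hence $f(N)\subseteq N'$, and $f$ induces a Lipschitz map $\varphi\colon G\to G'$. Likewise $f'$ induces $\varphi'$. By \eqref{eq:3} and induction on the length of $w$, we have $h(w)=wu(w)$ in $G$. So $\varphi'\varphi$ is within $\kappa$ of the identity, and so is $\varphi\varphi'$. Thus $\varphi$ is a quasi-isometry, and it is bijective if $u,u'$ are trivial.

Conversely, let $\varphi$ be a quasi-isometry with quasi-inverse $\varphi'$, taken to be the inverse in the bijective case. We may assume that both send $1$ to $1$. For $g\in G$ and $s\in S$, choose a shortest word $\alpha(g,s)$ representing $\varphi(g)^{-1}\varphi(gs)$. Write $\bar w$ for the image of $w$ in $G$. Define $f$ on the Cayley tree of $F$ by $f(1)=1$ and $f(ws)=f(w)\alpha(\bar w,s)$. Let $u(w)$ be a shortest word representing $\bar w^{-1}\varphi'\varphi(\bar w)$, and define $f',u'$ symmetrically. This is a $\kappa$-system for some $\kappa$, and it satisfies \eqref{eq:1}. The words in \eqref{eq:2} and \eqref{eq:3} have bounded length and represent the identity, so they lie in suitable finite sets $Z',Z$. This proves the claim.

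Fix $\kappa,Z,Z'$. A $\kappa$-system has finitely many possible restrictions to balls of a given radius, and these can be listed effectively. Admissibility is an r.e.\ list of conditions, each of which is checked in the free groups on a ball of computable radius. By K\"onig's lemma, the non-existence of an admissible system is therefore an r.e.\ condition. The inclusions $Z\subseteq N$ and $Z'\subseteq N'$ are r.e.\ conditions as well. Quantifying existentially over $\kappa,Z,Z'$ shows that $\sim_4$ and $\sim_5$ are $\Sigma^0_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Both problems are $\Sigma^0_2$ by Proposition \ref{prop:upper}. In the proof of Theorem \ref{thm:four}, take $X_1=X_2=X_3=\emptyset$ and let $X_0$ be $\Sigma^0_2$-complete. The three algebraic problems are solvable within the resulting class, and $n\mapsto(U_{0,n},V_{0,n})$ is a many-one reduction of $X_0$ to each of $\sim_4$ and $\sim_5$.
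\end{proof}

\section{Open questions}

Two questions remain, both about separating quasi-isometry from bi-Lipschitz equivalence.

First, the groups $A_n$ of Section \ref{sec:lamp} cannot have uniformly solvable word problem unless $X$ is recursive. Can the class in Theorem \ref{thm:five} nevertheless always be chosen with uniformly solvable word problem? Theorem \ref{thm:four} shows that it can when $\mathbf d_4=\mathbf d_5$.

Second, using all six families of Section \ref{sec:proofs} gives the two geometric problems the degrees $\mathbf e\vee\mathbf a$ and $\mathbf e\vee\mathbf b$, for any r.e.\ degrees $\mathbf a,\mathbf b$ and any $\Sigma^0_2$ degree $\mathbf e$. Does every pair of $\Sigma^0_2$ degrees occur?

\end{document}
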